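\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\np}{{\hat\mu}}
\allowdisplaybreaks

\title{\bf The Dulac map and time for unfoldings of hyperbolic saddles:\\
A short proof of the coefficient formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a smooth unfolding of a planar hyperbolic saddle, possibly with poles along the
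separatrices, and two transverse sections at any distance from the singular point.
Mar\'{\i}n and Villadelprat showed that the coefficients in the asymptotic expansions of the
Dulac map and the Dulac time factorize, and they expressed the first ones through an incomplete
Mellin transform. We give a short proof of their theorem. We construct a first integral and a
time function, exact up to high order along both separatrices, and read the coefficients from
their restrictions to the two sections. No linearization theorem and no auxiliary sections are
needed. The proof also corrects a factor $\frac12$ in one term of one of the formulas.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

The passage of the orbits of a planar vector field near a hyperbolic saddle is described by a
transition map, the \emph{Dulac map}, and a transition time, the \emph{Dulac time}. Their
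asymptotic expansions govern the bifurcation of limit cycles and of critical periodic orbits from
polycycles. Mar\'{\i}n and Villadelprat established the form of these expansions for smooth
unfoldings in \cite{MV20} and computed the first coefficients in \cite[Theorem~A]{MV}. The
formulas for the Dulac map have since been applied to cyclicity problems, see
\cite{MVK,MVH,QS}. The purpose of this paper is to prove that theorem by a direct and elementary
argument. References to \cite{MV} are to its arXiv version of May 2021, whose notation we keep;
we have not compared that version with the journal text.

Let $W\subset\R^N$ be open and write $\np=(\lambda,\mu)\in\hat W:=(0,+\infty)\times W$. We study
the family
\begin{equation}\label{X}
 X_\np=\frac{1}{x_1^{n_1}x_2^{n_2}}\,Y_\np,\qquad
 Y_\np=x_1P_1(x_1,x_2;\np)\partial_{x_1}+x_2P_2(x_1,x_2;\np)\partial_{x_2},
\end{equation}
under the following hypotheses:
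\begin{itemize}
\item $n=(n_1,n_2)\in\Z_{\ge0}^2\setminus\{(0,0)\}$;
\item $P_1,P_2\in\cc^\infty(\mathscr U\times\hat W)$, where $\mathscr U\subset\R^2$ is an open
      neighbourhood of the origin;
\item $P_1>0$ on the axis $x_2=0$, $P_2<0$ on the axis $x_1=0$, and
      $\lambda=-P_2(0,0;\np)/P_1(0,0;\np)$.
\end{itemize}
For $i=1,2$, let $\sigma_i(s;\np)=(\sigma_{i1}(s;\np),\sigma_{i2}(s;\np))$ be a $\cc^\infty$
family of sections that cross the axis $x_i=0$ transversally at $s=0$ and enter the first
quadrant for $s>0$. Setting $\sigma_{ijk}:=\partial_s^k\sigma_{ij}(0;\np)$, this means that
$\sigma_{110}=\sigma_{220}=0$ and $\sigma_{120},\sigma_{210},\sigma_{111},\sigma_{221}>0$. The
set $\mathscr U$ is assumed to contain the corner
\[
 \Gamma:=\big(\{0\}\times[0,\sigma_{120}]\big)\cup\big([0,\sigma_{210}]\times\{0\}\big).
\]
For small $s>0$, the orbit of $X_\np$ through $\sigma_1(s)$ follows $\Gamma$ and reaches the
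second section at a point $\sigma_2(D(s))$ after a time $T(s)$. These are the Dulac map and the
Dulac time. We usually omit $\np$ from the notation.

\begin{defi}
For $k=(k_1,k_2)\in\Z_{\ge0}^2$ let
$\Lambda_k:=(\Z_{\ge k_1}\times\{0\})\cup(\Z_{\ge0}\times\Z_{\ge k_2})$. For $(i,j)\in\Lambda_k$
let
\[
 D_{ij}^k:=\{\lambda>0:\ i+\lambda j=i'+\lambda j'\text{ for some }
 (i',j')\in\Lambda_k\setminus\{(i,j)\}\},
\]
which is a discrete set of rational numbers. We abbreviate $k=(0,0)$ to $0$.
\end{defi}

The coefficients to be computed are defined by the next statement, which is a small part of
\cite[Theorems~A and~B]{MV20}. It is the only result that we import, and we use it only to name
the coefficients and to know that they are smooth in $\np$.

\begin{theo}\label{old}
There are functions $\Delta_{ij}\in\cc^\infty\big(((0,+\infty)\setminus D_{ij}^0)\times W\big)$,
$(i,j)\in\Lambda_0$, with $\Delta_{00}>0$, and
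$T_{ij}\in\cc^\infty\big(((0,+\infty)\setminus D_{ij}^n)\times W\big)$, $(i,j)\in\Lambda_n$, such
that, for each fixed $\np$ with $\lambda\notin\Q$ and each $\ell>0$,
\[
 D(s)=\sum_{\substack{(i,j)\in\Lambda_0\\ i+\lambda(j+1)<\ell}}\Delta_{ij}s^{i+\lambda(j+1)}
 +O(s^\ell)
 \quad\text{and}\quad
 T(s)=\sum_{\substack{(i,j)\in\Lambda_n\\ i+\lambda j<\ell}}T_{ij}s^{i+\lambda j}+O(s^\ell).
\]
\end{theo}

If $f$ is smooth on an open interval containing $0$ and $\alpha\in\R\setminus\Z_{\ge0}$, the
\emph{incomplete Mellin transform} $\hat f(\alpha,\cdot)$ is the only smooth solution of
$xy'-\alpha y=f(x)$ on that interval, see Lemma~\ref{Mellin}. With $P_i^{-1}:=1/P_i$, we define
\begin{align*}
L_1(x)&:=\exp\int_0^x\Big(\frac{P_1}{P_2}(0,z)+\frac1\lambda\Big)\frac{dz}z,&
L_2(x)&:=\exp\int_0^x\Big(\frac{P_2}{P_1}(z,0)+\lambda\Big)\frac{dz}z,\\
M_1(x)&:=L_1(x)\,\partial_1\Big(\frac{P_1}{P_2}\Big)(0,x),&
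M_2(x)&:=L_2(x)\,\partial_2\Big(\frac{P_2}{P_1}\Big)(x,0),\\
A_1(x)&:=L_1^{n_1}(x)P_2^{-1}(0,x),&
A_2(x)&:=L_2^{n_2}(x)P_1^{-1}(x,0),\\
B_1(x)&:=n_1A_1(x)\hat M_1(1/\lambda,x)&
B_2(x)&:=n_2A_2(x)\hat M_2(\lambda,x)\\*
&\qquad+L_1^{n_1+1}(x)\,\partial_1P_2^{-1}(0,x),&
&\qquad+L_2^{n_2+1}(x)\,\partial_2P_1^{-1}(x,0),\\
C_1(x)&:=L_1^2(x)\,\partial_1^2P_2^{-1}(0,x)&
C_2(x)&:=L_2^2(x)\,\partial_2^2P_1^{-1}(x,0)\\*
&\qquad+2L_1(x)\hat M_1(1/\lambda,x)\,\partial_1P_2^{-1}(0,x),&
&\qquad+2L_2(x)\hat M_2(\lambda,x)\,\partial_2P_1^{-1}(x,0).
\end{align*}
We also attach some numbers to each section. Below, $L_1$ stands for $L_1(\sigma_{120})$ and
$L_2$ for $L_2(\sigma_{210})$. In a number with subscript $i$, the functions $P_1,P_2$ and their
derivatives are evaluated at $\sigma_i(0)$.
\begin{align*}
\kappa_1&:=\frac{\sigma_{111}\sigma_{120}^{1/\lambda}}{L_1},&
\kappa_2&:=\frac{\sigma_{221}\sigma_{210}^{\lambda}}{L_2},\\
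S_1&:=\frac{\sigma_{112}}{2\sigma_{111}}-\frac{\sigma_{121}P_1}{\sigma_{120}P_2}
      -\frac{\sigma_{111}}{L_1}\hat M_1(1/\lambda,\sigma_{120}),&
S_2&:=\frac{\sigma_{222}}{2\sigma_{221}}-\frac{\sigma_{211}P_2}{\sigma_{210}P_1}
      -\frac{\sigma_{221}}{L_2}\hat M_2(\lambda,\sigma_{210}),\\
a_1&:=\frac{\sigma_{111}^{n_1}\sigma_{120}^{n_2}}{L_1^{n_1}}
      \hat A_1(n_1/\lambda-n_2,\sigma_{120}),&
a_2&:=\frac{\sigma_{221}^{n_2}\sigma_{210}^{n_1}}{L_2^{n_2}}
      \hat A_2(n_2\lambda-n_1,\sigma_{210}),\\
b_1&:=\frac{\sigma_{111}^{n_1+1}\sigma_{120}^{n_2}}{L_1^{n_1+1}}
      \hat B_1\big((n_1+1)/\lambda-n_2,\sigma_{120}\big),&
b_2&:=\frac{\sigma_{221}^{n_2+1}\sigma_{210}^{n_1}}{L_2^{n_2+1}}
      \hat B_2\big((n_2+1)\lambda-n_1,\sigma_{210}\big),\\
c_1&:=\frac{\sigma_{111}^{2}\sigma_{120}^{n_2}}{2L_1^{2}}\hat C_1(2/\lambda-n_2,\sigma_{120}),&
c_2&:=\frac{\sigma_{221}^{2}\sigma_{210}^{n_1}}{2L_2^{2}}\hat C_2(2\lambda-n_1,\sigma_{210}),\\
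p_1&:=\frac{\sigma_{121}\sigma_{111}^{n_1}\sigma_{120}^{n_2-1}}{P_2},&
p_2&:=\frac{\sigma_{211}\sigma_{221}^{n_2}\sigma_{210}^{n_1-1}}{P_1},
\end{align*}
and
\begin{align*}
q_1&:=\sigma_{120}^{n_2}\Big(
 \frac{\sigma_{122}\sigma_{120}+(n_2-1)\sigma_{121}^2}{2\sigma_{120}^2P_2}
 +\frac{\sigma_{121}^2}{2\sigma_{120}}\partial_2P_2^{-1}
 +\frac{\sigma_{121}\sigma_{111}}{\sigma_{120}}\partial_1P_2^{-1}\Big),\\
q_2&:=\sigma_{210}^{n_1}\Big(
 \frac{\sigma_{212}\sigma_{210}+(n_1-1)\sigma_{211}^2}{2\sigma_{210}^2P_1}
 +\frac{\sigma_{211}^2}{2\sigma_{210}}\partial_1P_1^{-1}
 +\frac{\sigma_{211}\sigma_{221}}{\sigma_{210}}\partial_2P_1^{-1}\Big).
\end{align*}
In this notation \cite[Theorem~A]{MV} reads as follows, with the correction explained in
Remark~\ref{correction}.

\begin{bigtheo}\label{A}
The coefficients in Theorem~\ref{old} have the following properties.
\begin{enumerate}[$(a)$]
\item There are functions
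$\Omega_{ij}\in\cc^\infty\big(((0,+\infty)\setminus D_{i0}^0)\times W\big)$, $(i,j)\in\Lambda_0$,
such that
\begin{align*}
 \Delta_{ij}&=\Omega_{ij}\Delta_{0j}&&\text{if $(i,j)\in\Lambda_0$ and $\lambda\notin D_{ij}^0$,}\\
 T_{ij}&=\Omega_{i,j-1}T_{0j}&&\text{if $(i,j)\in\Lambda_n$, $j>0$ and
 $\lambda\notin D_{ij}^n\cup D_{i0}^0\subset D_{ij}^0$.}
\end{align*}
\item We have
\[
 \Delta_{00}=\frac{\kappa_1^\lambda}{\kappa_2},\qquad \Delta_{01}=-\Delta_{00}^2S_2,\qquad
 \Delta_{10}=\Delta_{00}\lambda S_1,\qquad \Delta_{11}=-2\Delta_{00}^2\lambda S_1S_2,
\]
where the formula for $\Delta_{ij}$ holds whenever $\lambda\notin D_{ij}^0$. Moreover
$\Omega_{10}=\lambda S_1$ and $\Omega_{11}=2\lambda S_1$.
\item We have
\begin{align*}
 T_{n_1,0}&=-a_1,& T_{0,n_2}&=\Delta_{00}^{n_2}a_2,\\
 T_{n_1+1,0}&=-(p_1+n_1S_1a_1+b_1),& T_{0,n_2+1}&=\Delta_{00}^{n_2+1}(p_2+b_2),\\
 T_{20}&=-(q_1+c_1+S_1b_1)\ \text{ if $n_1=0$,}&
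 T_{02}&=\Delta_{00}^2(q_2+c_2-S_2p_2)\ \text{ if $n_2=0$.}
\end{align*}
The formula for $T_{ij}$ holds whenever $\lambda\notin D_{ij}^n$, except that in those for
$T_{n_1+1,0}$ and $T_{20}$ one also leaves out the values $\lambda=1/k$ with
$k=1,\ldots,\lceil n_2/i\rceil-1$, where $i=n_1+1$ and $i=2$, respectively.
\end{enumerate}
\end{bigtheo}

\begin{obs}\label{correction}
The formula for $T_{02}$ printed in \cite{MV} has $\frac12S_2p_2$ in place of $S_2p_2$, and in
that form it is false. Take $n=(1,0)$, $P_1=1$, $P_2=-\lambda$, $\sigma_1(s)=(s,1)$ and
$\sigma_2(s)=(1+s,s)$. Then $x_1^\lambda x_2$ is a first integral and $\dot x_1=1$, so that
$D(1+D)^\lambda=s^\lambda$ and
\[
 T(s)=1-s+D(s)=1-s+s^\lambda-\lambda s^{2\lambda}+O(s^{3\lambda}).
\]
Thus $T_{02}=-\lambda$, while $\Delta_{00}=p_2=1$, $q_2=c_2=0$ and $S_2=\lambda$. The slip occurs
in the evaluation of the quantity $U_2$ in \cite{MV}, where a Taylor coefficient of order two is
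used in place of a second derivative. It has no effect when $\sigma_{211}=0$. All the other
formulas, and all the ranges of validity, are those of \cite{MV}.
\end{obs}

The proof in \cite{MV} linearizes the family near the saddle by the $\cc^K$ normal form theorem
of \cite{MMV08} and cuts the passage into three pieces by two auxiliary sections. It expands the
two regular pieces by variational equations and composes the expansions. It then removes the
dependence on the auxiliary sections, one coefficient at a time. Here the passage is not cut. We
construct, near the whole corner $\Gamma$, an approximate first integral $H$ and a function
$\Theta$ that approximately measures time. Up to a small error, $D$ and $T$ are then determined by
\[
 H(\sigma_2(D(s)))=H(\sigma_1(s))\quad\text{and}\quad
 T(s)=\Theta(\sigma_2(D(s)))-\Theta(\sigma_1(s)).
\]
The factorization follows from the shape of these equations. All the formulas follow from one
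Taylor expansion, which serves for both sections by symmetry.

Several ingredients come from earlier work. Simplifying a saddle to finite order along both
separatrices, modulo $(x_1x_2)^K$, goes back to Dulac \cite{Dulac}, and normal forms that keep
track of time are developed in \cite{MMV08}. From \cite{MV} we take the transform $\hat f$, the
definition of $\Omega_{ij}$ and the reduction to irrational $\lambda$ by continuity. The transform
is a form of Hadamard's finite part, which Medvedeva and her collaborators use for the
coefficients of monodromy maps, see for instance \cite{MedVik}. The factorization for the local
Dulac map is due to Roussarie \cite{Rou}, and particular cases of the formulas were obtained for
analytically linearizable families in \cite{MMV03,MV06}.

Section~\ref{proof} contains three lemmas and the proof of Theorem~\ref{A}. In
Appendix~\ref{app} we prove the one fact about $\hat f$ that is needed.

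\section{Proof of Theorem~\ref{A}}\label{proof}

Until the last step of the proof, $\np$ is fixed and $\lambda\notin\Q$. Let $\RR$ be the ring of
germs of $\cc^\infty$ functions along $\Gamma$, and put $\RR_{ij}:=x_1^ix_2^j\RR$. A smooth
function of $x_1$ alone, defined near $[0,\sigma_{210}]$, is an element of $\RR$. By Taylor's
formula, an element of $\RR$ that vanishes on $x_2=0$ belongs to $\RR_{01}$.

By \emph{symmetry} we mean the exchange of $x_1$ and $x_2$. It exchanges $P_1$ with $P_2$, $n_1$
with $n_2$, $\sigma_1$ with $\sigma_2$ and $\lambda$ with $1/\lambda$, and hence the two versions
of each object defined before Theorem~\ref{A}. It reverses the sign conditions on $P_1$ and $P_2$,
but Lemmas~\ref{solve} and~\ref{jets} only use that these functions do not vanish on the
respective axes.

\begin{lem}\label{solve}
For each $K\in\N$ there exist $u\in\RR$ with $u(0,0)=0$ and $\Theta\in\RR_{n_1n_2}$ such that
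\begin{equation}\label{cohom}
 Yu\equiv\lambda P_1+P_2\quad\text{and}\quad Y\Theta\equiv x_1^{n_1}x_2^{n_2}
 \qquad\text{modulo }\RR_{KK}.
\end{equation}
\end{lem}

\begin{proof}
Let $(i,j)\in\Z_{\ge0}^2\setminus\{(0,0)\}$ and $g=x_1^ix_2^jg_0\in\RR_{ij}$. Consider
$v=x_1^ix_2^jL_2^{-j}(x_1)\psi(x_1)$ with $\psi$ smooth. Since
$xL_2'/L_2=\lambda+(P_2/P_1)(x,0)$, the restriction of $Yv/(x_1^ix_2^j)\in\RR$ to $x_2=0$ is
\[
 P_1(x_1,0)L_2^{-j}(x_1)\big(x_1\psi'-(\lambda j-i)\psi\big).
\]
The number $\lambda j-i$ is irrational or negative, so by Lemma~\ref{Mellin} we can choose $\psi$
to make this equal to $g_0(x_1,0)$. Then $g-Yv\in\RR_{i,j+1}$. By symmetry, another
$v\in\RR_{ij}$ gives $g-Yv\in\RR_{i+1,j}$. Applying each of these two steps $K$ times to the
successive remainders, we find $v\in\RR_{ij}$ with $g-Yv\in\RR_{KK}$.

The choice $g=x_1^{n_1}x_2^{n_2}$ gives $\Theta$. The function $\lambda P_1+P_2$ vanishes at the
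origin, so it is the sum of an element of $\RR_{10}$ and an element of $\RR_{01}$. Solving for
each summand gives $u$.
\end{proof}

The errors in \eqref{cohom} are negligible along the orbits. Let $\gamma_s$ be the orbit arc from
$\sigma_1(s)$ to $\sigma_2(D(s))$, parametrized by the time $t$ of $Y$. It lies in the first
quadrant and, for small $s$, in any given neighbourhood of $\Gamma$.

\begin{lem}\label{error}
If $\ell>0$ and $K\ge1+\max(\ell,\ell/\lambda)$, then
$\int_{\gamma_s}(x_1x_2)^K\,dt=O(s^\ell)$ as $s\to0^+$.
\end{lem}

\begin{proof}
There is $c>0$ such that, in the first quadrant and near $\Gamma$,
\[
 Y(x_1-x_2)=x_1P_1-x_2P_2\ge c\,(x_1+x_2).
\]
Indeed, $P_1$ and $-P_2$ are positive at the origin, $x_1P_1-x_2P_2$ is positive at every other
point of $\Gamma$, and $\Gamma$ is compact. Integration gives
$\int_{\gamma_s}(x_1+x_2)\,dt=O(1)$. Since $Y\log(x_1^\lambda x_2)=\lambda P_1+P_2=O(x_1+x_2)$,
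the variation of $\log(x_1^\lambda x_2)$ along $\gamma_s$ is $O(1)$. Hence
$x_1^\lambda x_2=O(s^\lambda)$ uniformly on $\gamma_s$, and so
$(x_1x_2)^K=O\big(x_1(x_1^\lambda x_2)^{\ell/\lambda}\big)=O(x_1s^\ell)$. Integrating this bound
proves the lemma.
\end{proof}

Given $u$ and $\Theta$ as in Lemma~\ref{solve}, we set $H:=x_1^\lambda x_2e^{-u}$ and
\[
 h_1:=\kappa_1^{-1}H^{1/\lambda}\circ\sigma_1,\qquad h_2:=\kappa_2^{-1}H\circ\sigma_2,\qquad
 \theta_i:=\Theta\circ\sigma_i,
\]
where $H^{1/\lambda}$ means $x_1x_2^{1/\lambda}e^{-u/\lambda}$. These four functions of $s$ are
smooth at $s=0$.

\begin{lem}\label{jets}
If $K\ge n_1+n_2+3$ then, for $i=1,2$,
\begin{align*}
 h_i(s)&=s+S_is^2+O(s^3),\\
 \theta_i(s)&=a_ih_i^{n_i}(s)+b_ih_i^{n_i+1}(s)+p_is^{n_i+1}+O(s^{n_i+2}),\\
 \theta_i(s)&=a_i+b_ih_i(s)+c_ih_i^2(s)+p_is+q_is^2+O(s^3)\quad\text{if $n_i=0$.}
\end{align*}
\end{lem}

\begin{proof}
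The symmetry preserves \eqref{cohom} if $u$ is replaced by $u/\lambda$, and then $H$ becomes
$H^{1/\lambda}$. So it suffices to treat $i=2$. Write $(x,y)=(x_1,x_2)$, $m=n_2$, $Q=P_2/P_1$,
$L=L_2$ and $\hat M=\hat M_2(\lambda,\cdot)$.

With $w:=ye^{-u}$, the pair $(x,w)$ is a coordinate system near $[0,\sigma_{210}]\times\{0\}$. We
have $Yx=P_1x$ and $Yw=w(P_2-Yu)=-\lambda P_1w+O(w^{K+1})$. In these coordinates \eqref{cohom}
therefore gives
\begin{equation}\label{euler}
 (x\partial_x-\lambda w\partial_w)u=\lambda+Q+O(w^K),\qquad
 (x\partial_x-\lambda w\partial_w)\Theta=x^{n_1}\frac{y^m}{P_1}+O(w^K).
\end{equation}
We compare powers of $w$. Let $u=u_0(x)+u_1(x)w+O(w^2)$. At order zero we get
$xu_0'=\lambda+Q(x,0)$ with $u_0(0)=0$, so $u_0=\log L$ and $y=Lw+O(w^2)$. At order one we then
get $xu_1'-\lambda u_1=L\,\partial_2Q(x,0)=M_2$, so $u_1=\hat M$ by Lemma~\ref{Mellin}. Thus
\begin{equation}\label{uy}
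 u=\log L+\hat Mw+O(w^2)\quad\text{and}\quad y=Lw\big(1+\hat Mw+O(w^2)\big).
\end{equation}
Substituting this into the Taylor expansion of $y^m/P_1$ with respect to $y$ yields
\[
 \frac{y^m}{P_1}=\sum_{k=m}^{m+2}F_k(x)w^k+O(w^{m+3}),\quad\text{with $F_m=A_2$, $F_{m+1}=B_2$
 and, if $m=0$, $F_2=\tfrac12C_2$.}
\]
Since $\Theta\in\RR_{n_1m}$, we can write
$\Theta=x^{n_1}\sum_{k=m}^{m+2}\Theta_k(x)w^k+O(w^{m+3})$ with smooth $\Theta_k$, and
\eqref{euler} says that $x\Theta_k'-(\lambda k-n_1)\Theta_k=F_k$. As $(n_1,k)\ne(0,0)$,
Lemma~\ref{Mellin} gives $\Theta_k=\hat F_k(\lambda k-n_1,\cdot)$. Because $H=x^\lambda w$, near
$\sigma_2(0)$ we obtain
\begin{equation}\label{G}
 \Theta=\sum_{k=m}^{m+2}G_k(x)H^k+O(w^{m+3}),\qquad
 G_k:=x^{n_1-\lambda k}\hat F_k(\lambda k-n_1,x),\qquad G_k'=x^{n_1-\lambda k-1}F_k.
\end{equation}

We now restrict to the section $\sigma_2(s)=(\xi(s),\eta(s))$ and write $\xi_k=\sigma_{21k}$ and
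$\eta_k=\sigma_{22k}$. By \eqref{uy},
\[
 \log\frac{H(\sigma_2(s))}{s}=\log\frac{\xi^\lambda}{L(\xi)}+\log\frac\eta s
 -\frac{\hat M(\xi)}{L(\xi)}\,\eta+O(s^2).
\]
The derivative of $\log(x^\lambda/L)$ is $-Q(x,0)/x$, so the right-hand side equals
$\log\kappa_2+S_2s+O(s^2)$. This proves the formula for $h_2$. Next, by \eqref{G},
\[
 \theta_2=\sum_{k=m}^{m+2}\kappa_2^kG_k(\xi_0)\,h_2^k
 +\sum_{k=m}^{m+2}\kappa_2^k\big(G_k(\xi)-G_k(\xi_0)\big)h_2^k+O(s^{m+3}).
\]
In the first sum,
$\kappa_2^kG_k(\xi_0)=\xi_0^{n_1}(\eta_1/L(\xi_0))^k\hat F_k(\lambda k-n_1,\xi_0)$. This is $a_2$
for $k=m$, it is $b_2$ for $k=m+1$, and it is $c_2$ for $k=2$ if $m=0$. The second sum is
\[
 \xi_1\kappa_2^mG_m'(\xi_0)\,s^{m+1}+O(s^{m+2})=p_2s^{m+1}+O(s^{m+2}).
\]
If $m=0$, its coefficient of $s^2$ is
$\frac12\xi_2G_0'(\xi_0)+\frac12\xi_1^2G_0''(\xi_0)+\xi_1\kappa_2G_1'(\xi_0)$. This equals $q_2$,
since in that case $G_0'(x)=x^{n_1-1}P_1^{-1}(x,0)$ and
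$\kappa_2G_1'(\xi_0)=\xi_0^{n_1-1}\eta_1\,\partial_2P_1^{-1}(\xi_0,0)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
\emph{Step 1: a formula for every coefficient.} Fix $\ell>0$, take $K$ as required in
Lemmas~\ref{error} and~\ref{jets}, and take $u$ and $\Theta$ from Lemma~\ref{solve}. Then
$Y\log H=\lambda P_1+P_2-Yu$ and $Y\Theta-x_1^{n_1}x_2^{n_2}$ belong to $\RR_{KK}$. We integrate
both along $\gamma_s$. Since $T(s)=\int_{\gamma_s}x_1^{n_1}x_2^{n_2}\,dt$, Lemma~\ref{error} gives
\[
 \kappa_2h_2(D(s))=(\kappa_1h_1(s))^\lambda\big(1+O(s^\ell)\big)\quad\text{and}\quad
 T(s)=\theta_2(D(s))-\theta_1(s)+O(s^\ell).
\]
Put $\delta:=\kappa_1^\lambda/\kappa_2$ and $U(s):=(h_1(s)/s)^\lambda$. Let $\phi$ be the local
inverse of $h_2$, and let $\chi:=\theta_2\circ\phi$. The functions $U$, $\phi$ and $\chi$ are
smooth at $0$, with
\begin{equation}\label{Uphi}
 U(s)=1+\lambda S_1s+O(s^2)\quad\text{and}\quad\phi(r)=r-S_2r^2+O(r^3),
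\end{equation}
and
\[
 D(s)=\phi\big(\delta s^\lambda U(s)\big)+O(s^\ell),\qquad
 T(s)=\chi\big(\delta s^\lambda U(s)\big)-\theta_1(s)+O(s^\ell).
\]
Denote by $[f]_k$ the $k$th Taylor coefficient of $f$ at $0$. The exponents $i+\lambda j$ are
pairwise distinct, so we can expand and compare with Theorem~\ref{old}. For
$i+\lambda(j+1)<\ell$, and with $(i,j)\in\Lambda_n$ in the case of $T_{ij}$, we get
\begin{equation}\label{all}
 \Delta_{ij}=\delta^{j+1}[\phi]_{j+1}[U^{j+1}]_i,\qquad
 T_{ij}=\begin{cases}
 \delta^j[\chi]_j[U^j]_i&\text{if $j>0$,}\\
 -[\theta_1]_i&\text{if $j=0$ and $i>0$,}\\
 \chi(0)-\theta_1(0)&\text{if $i=j=0$.}
 \end{cases}
\end{equation}
Each identity in Theorem~\ref{A} involves finitely many coefficients, and we choose $\ell$ so
large that \eqref{all} applies to all of them.

\medskip\noindent\emph{Step 2: the identities for irrational $\lambda$.} Define
\begin{equation}\label{Omega}
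 \Omega_{ij}:=\Bigg[\bigg(\sum_{k=0}^i\frac{\Delta_{k0}}{\Delta_{00}}\,s^k\bigg)^{j+1}\Bigg]_i.
\end{equation}
By \eqref{all}, $\Delta_{00}=\delta$ and $\Delta_{k0}/\Delta_{00}=[U]_k$, so that
$\Omega_{ij}=[U^{j+1}]_i$. As $U(0)=1$, both identities in $(a)$ follow from \eqref{all}. Those in
$(b)$ follow from \eqref{Uphi} and \eqref{all}.

For $(c)$, we substitute $h_1=s+S_1s^2+O(s^3)$ into the formulas for $\theta_1$ in
Lemma~\ref{jets}. In those for $\theta_2$ we put $s=\phi(r)$, which turns $h_2$ into $r$. The
result is
\begin{align*}
 \theta_1(s)&=a_1s^{n_1}+(p_1+n_1S_1a_1+b_1)s^{n_1+1}+O(s^{n_1+2}),&
 [\theta_1]_2&=q_1+c_1+S_1b_1\ \text{ if $n_1=0$,}\\
 \chi(r)&=a_2r^{n_2}+(p_2+b_2)r^{n_2+1}+O(r^{n_2+2}),&
 [\chi]_2&=q_2+c_2-S_2p_2\ \text{ if $n_2=0$.}
\end{align*}
By \eqref{all}, these are the six formulas in $(c)$. Regarding $T_{00}$, note that $\chi(0)=0$ if
$n_1=0$ and $\theta_1(0)=0$ if $n_2=0$, because $n\ne(0,0)$.

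\medskip\noindent\emph{Step 3: rational $\lambda$.} We now let $\np$ vary. The irrational numbers
are dense, so it is enough to check that both sides of each identity are continuous on the stated
domain. We have $\Lambda_k+(1,0)\subset\Lambda_k$, $\Lambda_0+(0,1)\subset\Lambda_0$ and
$\Lambda_n\subset\Lambda_0$, and hence
\[
 D_{ij}^k\subset D_{i+1,j}^k,\qquad D_{ij}^0\subset D_{i,j+1}^0,\qquad D_{ij}^n\subset D_{ij}^0.
\]
Together with Theorem~\ref{old}, this shows that \eqref{Omega} is $\cc^\infty$ for
$\lambda\notin D_{i0}^0$ and completes the proof of $(a)$.

By Lemma~\ref{Mellin}, the right-hand sides in $(b)$ and $(c)$ are smooth in $\np$ as long as no
transform occurring in them has its first argument in $\Z_{\ge0}$. This settles $(b)$, because
$D_{10}^0=\frac1\N$ and $D_{01}^0=\N$ are contained in $D_{11}^0$. For $(c)$ there are three cases
to consider.
\begin{itemize}
\item If $i\ge n_1$ and $i/\lambda-n_2=k\in\Z_{\ge0}$, then $(i,0)$ and $(0,n_2+k)$ are distinct
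      points of $\Lambda_n$ with the same exponent, so $\lambda\in D_{i0}^n\subset D_{i+1,0}^n$.
      Likewise, $j\ge n_2$ and $j\lambda-n_1\in\Z_{\ge0}$ imply $\lambda\in D_{0j}^n$. This covers
      the first arguments of $\hat A_1,\hat B_1,\hat C_1$ and of $\hat A_2,\hat B_2,\hat C_2$.
\item The transform $\hat M_2(\lambda,\cdot)$ occurs only in the formulas for $T_{0j}$ with
      $j>n_2$. If $\lambda\in\N$, then $(\lambda,j-1)\in\Lambda_n$, so $\lambda\in D_{0j}^n$.
\item The transform $\hat M_1(1/\lambda,\cdot)$ occurs only in the formulas for $T_{i0}$ with
      $i>n_1$. Let $\lambda=1/k$ with $k\in\N$. If $ik\ge n_2$, then $\lambda\in D_{i0}^n$ by the
      first case. Otherwise $k\le\lceil n_2/i\rceil-1$, and these values are excluded in the
      statement.
\end{itemize}
Thus $(c)$ holds on the stated domains, and the theorem is proved.
\end{proof}

\appendix

\section{The incomplete Mellin transform}\label{app}

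The following lemma is assertion $(a)$ of \cite[Theorem~B.1]{MV}, where it is deduced from the
center-stable manifold theorem. An explicit integral gives it directly.

\begin{lem}\label{Mellin}
Let $I$ be an open interval containing $0$, let $V\subset\R^d$ be open and let
$f\in\cc^\infty(I\times V)$. For each $\alpha\in\R\setminus\Z_{\ge0}$ and $\nu\in V$, the equation
$xy'-\alpha y=f(x;\nu)$ has exactly one solution $y=\hat f(\alpha,x;\nu)$ in $\cc^\infty(I)$.
Moreover $\hat f$ is $\cc^\infty$ on $(\R\setminus\Z_{\ge0})\times I\times V$.
\end{lem}

\begin{proof}
The difference of two solutions is a multiple of $|x|^\alpha$ on each side of $0$. Since
$\alpha\notin\Z_{\ge0}$, it is smooth at $0$ only if it vanishes. This proves uniqueness.

We prove existence and smoothness for $\alpha<k$ by induction on $k\in\Z_{\ge0}$. For $\alpha<0$
set
\[
 \hat f(\alpha,x;\nu):=\int_0^1f(tx;\nu)\,t^{-\alpha-1}\,dt.
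\]
This is smooth by differentiation under the integral sign, and an integration by parts gives
$x\partial_x\hat f=\int_0^1\partial_t\big(f(tx;\nu)\big)t^{-\alpha}\,dt=f+\alpha\hat f$. For the
inductive step write $f(x;\nu)=f(0;\nu)+xg(x;\nu)$ with $g$ smooth. Then
\[
 \hat f(\alpha,x;\nu):=-\frac{f(0;\nu)}{\alpha}+x\,\hat g(\alpha-1,x;\nu)
\]
is a smooth solution for all $\alpha<k+1$ with $\alpha\notin\Z_{\ge0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dulac} H. Dulac, \emph{Sur les cycles limites}, Bull. Soc. Math. France \textbf{51}
(1923) 45--188.

\bibitem{MMV03} P. Marde\v{s}i\'c, D. Mar\'{\i}n and J. Villadelprat, \emph{On the time function
of the Dulac map for families of meromorphic vector fields}, Nonlinearity \textbf{16} (2003)
855--881.

\bibitem{MMV08} P. Marde\v{s}i\'c, D. Mar\'{\i}n and J. Villadelprat, \emph{Unfolding of resonant
saddles and the Dulac time}, Discrete Contin. Dyn. Syst. \textbf{21} (2008) 1221--1244.

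\bibitem{MV06} D. Mar\'{\i}n and J. Villadelprat, \emph{On the return time function around
monodromic polycycles}, J. Differential Equations \textbf{228} (2006) 226--258.

\bibitem{MV20} D. Mar\'{\i}n and J. Villadelprat, \emph{Asymptotic expansion of the Dulac map and
time for unfoldings of hyperbolic saddles: General setting}, J. Differential Equations
\textbf{275} (2021) 684--732.

\bibitem{MV} D. Mar\'{\i}n and J. Villadelprat, \emph{Asymptotic expansion of the Dulac map and
time for unfoldings of hyperbolic saddles: Coefficient properties}, arXiv:2105.09785 (2021);
J. Differential Equations \textbf{404} (2024) 43--107.

\bibitem{MVK} D. Mar\'{\i}n and J. Villadelprat, \emph{On the cyclicity of Kolmogorov
polycycles}, arXiv:2203.12972 (2022).

\bibitem{MVH} D. Mar\'{\i}n and J. Villadelprat, \emph{The cyclicity of hyperbolic hemicycles},
arXiv:2501.16924 (2025).

\bibitem{MedVik} N. B. Medvedeva and V. A. Viktorova, \emph{An approximate calculation of
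Hadamard integrals of a special form}, Chelyab. Fiz.-Mat. Zh. \textbf{4} (2019) 398--411.

\bibitem{QS} L. Queiroz Arakaki and P. Santana, \emph{On the cyclicity of persistent hyperbolic
polycycles}, arXiv:2504.07225 (2025).

\bibitem{Rou} R. Roussarie, \emph{On the number of limit cycles which appear by perturbation of
separatrix loop of planar vector fields}, Bol. Soc. Brasil. Mat. \textbf{17} (1986) 67--101.

\end{thebibliography}

\end{document}
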